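# Undamped Josephson oscillations of a driven, two-component Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the coupled Gross-Pitaevskii equations of a weakly driven, two-component condensate have Josephson oscillations that are exactly periodic in time. No mode is truncated, and the mean field may be arbitrarily strong. The solutions follow a prescribed orbit of the nonlinear Josephson equations for all time, after a small correction to its period. They include plasma oscillations of any phase amplitude, running-phase states and, for nearly identical components, oscillations that transfer a finite fraction of the atoms. The result holds for displaced harmonic traps in one dimension, and in two or three dimensions when the trap frequencies are commensurate.

---

Two weakly coupled Bose-Einstein condensates exchange atoms at a rate set by their relative phase. Two-mode models predict that this exchange is periodic, as in a lossless Josephson junction [1,2]. Williams, Walser, Cooper, Cornell, and Holland [3] proposed building such a junction from two driven hyperfine states in displaced traps. They obtained nonlinear Josephson equations by assuming that the shape of each condensate follows the populations adiabatically, and they tested this assumption numerically. Oscillations between internal states have since been observed [4].

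A trapped condensate has infinitely many other modes, however, and in extended junctions the oscillation can decay quickly [5]. Even a very slow oscillation has harmonics that come arbitrarily close to the frequencies of these modes. The adiabatic approximation therefore cannot decide whether a Josephson oscillation can last indefinitely.

Rigorous work on this question has dealt mainly with double wells. For weak nonlinearity the state stays near the two-mode subspace for all time, but the motion within that subspace is controlled only for a finite time [6]. Marzuola and Weinstein, Pelinovsky and Phan, and Goodman, Marzuola, and Weinstein showed that reduced orbits near the symmetry-breaking bifurcation are shadowed for long but finite times [7].

Oscillations that last forever are known in special settings. Identical traps and scattering lengths allow the drive to be removed by a rotation, which gives exact but linear Rabi oscillations [8]. Haus and Procesi constructed quasiperiodic beating between Fourier modes on a ring, for a weak field with quintic nonlinearity [9]. Pelinovsky and Kevrekidis gave conditions under which dark-soliton oscillations near the trap frequency survive a small deformation of the trap [10].

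In this letter we show that the model of Ref. [3] has exactly periodic, nonlinear Josephson oscillations for every sufficiently weak drive. To our knowledge this is the first such result for a trapped junction. The mechanism is that the low-lying excitations can be moved off resonance by adjusting the period. The remaining excitations lie mostly outside the cloud, so a change in the chemical potential shifts them all in the same direction. A minute change in the atom number then removes every resonance.

Several of our tools come from other problems. They are slow-manifold expansions [11], commensurate periods [12], monotone variation of eigenvalues [13], and the use of a very accurate approximate solution to offset a very small spectral gap [14].

In trap units, the mean field $\psi=(\psi_1,\psi_2)$ obeys

$$
i\dot\psi=\mathcal G(\psi)\equiv h\psi+g(\psi)+\Omega\sigma\psi ,\tag{1}
$$

where $\sigma$ exchanges the components, $h=\mathrm{diag}(h_1,h_2)$, and

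$$
h_{1,2}=\tfrac12p^2+\tfrac12(z\pm z_0)^2+V_\perp\pm\tfrac12\delta,\qquad g(\psi)_j=\sum_l\lambda_{jl}|\psi_l|^2\psi_j .\tag{2}
$$

The model of Ref. [3] has dimension $d=1$ and $V_\perp=0$. We also allow $d=2,3$, with a harmonic $V_\perp$ whose frequencies are rational.

We regard $X=L^2(\mathbb R^d;\mathbb C^2)$ as a real space with $\langle u,v\rangle=\mathrm{Re}\int u^\dagger v$, and write $J$ for multiplication by $-i$. Eigenvalues of real-linear operators refer to the complexification of $X$. Let $h_0$ be $h$ at $z_0=\delta=0$, and put $\|u\|_\Sigma=\|h_0u\|$. For $d\le3$ this norm controls $\sup|u|$ and defines an algebra.

The undriven stationary states $\Phi=(\Phi_1,\Phi_2)$, with $\Phi_j>0$ and $\int\Phi_j^2=N_j$, satisfy

$$
L_j\Phi_j=0,\qquad L_j=h_j+\sum_l\lambda_{jl}\Phi_l^2-\mu_j .\tag{3}
$$

Linearizing about $\Phi$ gives $\mathcal Lu=L_+\mathrm{Re}\,u+iL_-\mathrm{Im}\,u$, where

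$$
L_-=\mathrm{diag}(L_1,L_2),\qquad (L_+)_{jl}=L_j\delta_{jl}+2\lambda_{jl}\Phi_j\Phi_l .\tag{4}
$$

Since $\Phi_j>0$, we have $L_-\ge0$, with kernel spanned by $\Phi_1e_1$ and $\Phi_2e_2$. Here $e_1,e_2$ are the internal basis states.

In both limits considered below, $L_+$ is positive on the orthogonal complement of this kernel. By the implicit function theorem and elliptic regularity, $\Phi$ is then a smooth, Schwartz-valued function of the populations and the parameters. Its energy $E$ satisfies $\partial_jE=\mu_j$, where $\partial_j=\partial/\partial N_j$.

We use coordinates $y=(N_1,N_2,\theta_1,\theta_2)$ and write the adiabatic ansatz as $F_0(y)=e^{i\Theta}\Phi$, with $\Theta=\mathrm{diag}(\theta_1,\theta_2)$. We also define

$$
N=N_1+N_2,\quad \eta=\frac{N_2-N_1}{N},\quad \phi=\theta_2-\theta_1,\quad \nu=\mu_2-\mu_1,\quad S=\int\Phi_1\Phi_2 .
$$

As we show below, the motion to first order in $\Omega$ is

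$$
\dot\eta=-k\sqrt{1-\eta^2}\,\sin\phi,\qquad \dot\phi=-\nu-\partial_\eta\big(k\sqrt{1-\eta^2}\big)\cos\phi ,\tag{5}
$$

with $k=2\Omega S/\sqrt{N_1N_2}$. These are the equations of Ref. [3], apart from the term in $\partial_\eta k$, which is absent there. They have two natural weak-drive limits. In each we use a slow time $\tau=\epsilon t$, with a prime for $d/d\tau$, and a reference state $\Phi_*$ containing $N_*$ atoms.

In the *Josephson limit*, all parameters except $\Omega$ are fixed. We tune $\delta$ so that $\nu=0$ at $\Phi_*$, and we assume $L_+>0$ there. The Hessian of $E$ is then positive, because its inverse is the matrix $2\langle\Phi_je_j,L_+^{-1}\Phi_le_l\rangle$. With $\epsilon=\sqrt\Omega$ and $x=\nu/\epsilon$, Eq. (5) tends to the pendulum

$$
x'=-a\sin\phi,\qquad \phi'=-x,\qquad a=2S(\partial_2-\partial_1)^2E>0 .\tag{6}
$$

The assumption $L_+>0$ holds for all populations if $z_0\ne0$, $\lambda_{jj}>0$, and $\lambda_{12}^2\le\lambda_{11}\lambda_{22}$. In that case $L_+\ge L_-$, so a null vector must have the form $(c_1\Phi_1,c_2\Phi_2)$ with $\sum\lambda_{jl}c_jc_l\Phi_j^2\Phi_l^2\equiv0$. This forces $\Phi_1\propto\Phi_2$. Subtracting the two equations (3) would then make $2z_0z$ a bounded function, which is impossible.

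In the *Rabi limit*, the components become alike as the drive is reduced:

$$
z_0=\tilde z_0\sqrt\Omega,\qquad \lambda_{jl}=\lambda+\Omega\tilde\lambda_{jl},\qquad \delta=\Omega\tilde\delta ,
$$

with any fixed $\lambda>0$. At $\Omega=0$ we have $L_+\ge L_-$ and $\Phi_j=\sqrt{N_j}\,\varphi$, where $\varphi$ is the normalized one-component ground state for $N$ atoms. We take $\Phi_*$ to be this state at $\eta=0$. Reflection in $z$ shows that $E$ and $S$ are even in $z_0$. With $\epsilon=\Omega$ and $x=\eta\in(-1,1)$, Eq. (5) tends to the nonrigid pendulum [2]

$$
x'=-2\sqrt{1-x^2}\sin\phi,\qquad \phi'=-\Lambda x-\Delta+\frac{2x\cos\phi}{\sqrt{1-x^2}} .\tag{7}
$$

The coefficients follow from perturbation theory for $E$. The displacement contributes $Nz_0^2[\frac12-\frac12\eta^2-\chi(1-\eta^2)]$, where $\chi=\langle z\varphi,L_1^{-1}z\varphi\rangle$. The three terms come from the constant in the potential, a rigid translation, and excitation of the orthogonal internal state. Hence

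$$
\Lambda=2\tilde z_0^2(2\chi-1)+\tfrac N2(\tilde\lambda_{11}+\tilde\lambda_{22}-2\tilde\lambda_{12})\!\int\!\varphi^4,\qquad
\Delta=\tfrac N2(\tilde\lambda_{22}-\tilde\lambda_{11})\!\int\!\varphi^4-\tilde\delta .
$$

Now let $(x_0,\phi_0)$ be a nonconstant orbit of Eq. (6) or (7) at $N=N_*$ that has period $P_0$ when $\phi$ is taken modulo $2\pi$. We start it at an extremum of $x_0$, so that $\phi_0(0)\in\pi\mathbb Z$. We call the orbit nondegenerate if its period has nonzero derivative with respect to $x(0)$. Every libration and every rotation of the pendulum (6) is nondegenerate.

**Theorem.** *In either limit, fix a nondegenerate orbit, an integer $K\ge2$, and $\kappa>0$. There are $C,\Omega_0>0$ such that the following holds for every $0<\Omega<\Omega_0$. For each $T'\in[P_0/\epsilon,\,P_0/\epsilon+1]$ outside a set of measure at most $\kappa$, Eq. (1) has a solution*

$$
\psi(t)=e^{-i\mu t}\Psi(t),\qquad \Psi(t+T)=\Psi(t),\tag{8}
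$$

*with $|T-T'|\le\Omega^K$ and $\big|\|\psi\|^2-N_*\big|\le\Omega^K$. There is a path $y(t)$, obeying Eq. (5) up to $O(\Omega^2)$, such that for all $t\in\mathbb R$*

$$
\begin{gathered}
\|\psi(t)-F_0(y(t))\|_\Sigma\le C\Omega,\qquad \big|\|\psi_j(t)\|^2-N_j(t)\big|\le C\Omega^2,\\
\big|(x,\phi)(t)-(x_0,\phi_0)(P_0t/T)\big|\le C\epsilon .
\end{gathered}\tag{9}
$$

To prove this we build a periodic approximate solution, invert the equation linearized about it, and remove the error by iteration. We put $\alpha=\sqrt\Omega$, so that $\epsilon$ is $\alpha$ or $\alpha^2$. "Smooth" always includes the point $\alpha=0$. The positive constants $c$ and $C$ do not depend on $\Omega$, which is taken small throughout.

We begin by carrying the adiabatic ansatz to an order $M\ge5$, to be fixed at the end in terms of $K$. We seek

$$
F=e^{i\Theta}\Big(\Phi+\sum_{m=1}^M\Omega^mf_m\Big),\qquad Y=\sum_{m=0}^M\Omega^mY_m,
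$$

with $f_m$ and $Y_m$ depending on $N_1,N_2,\phi$, such that

$$
\mathrm dF\,Y=J\mathcal G(F)+O(\Omega^{M+1}).\tag{10}
$$

The vector field $Y_0$ is $\dot N_j=0$, $\dot\theta_j=-\mu_j$. At order $m$, Eq. (10) reads

$$
e^{-i\Theta}\mathrm dF_0\,Y_m-(J\mathcal L+\nu\partial_\phi)f_m=R_m ,\tag{11}
$$

where $R_m$ is determined by lower orders and is a trigonometric polynomial in $\phi$ of degree at most $m$. In particular, $R_1=Je^{-i\Theta}\sigma F_0$.

Let $Z$ be the real span of $\partial_j\Phi$ and $i\Phi_je_j$, and let $Z^c=(JZ)^\perp$. Since $\langle\Phi_je_j,\partial_l\Phi\rangle=\delta_{jl}/2$, we have $X=Z\oplus Z^c$. Both parts are invariant under $J\mathcal L$, because

$$
\mathcal L(i\Phi_je_j)=0,\qquad \mathcal L\partial_l\Phi=\sum_j(\partial_l\mu_j)\Phi_je_j .
$$

For $u\in Z^c$, the real part is orthogonal to $\ker L_-$ and the imaginary part lies in a complement of $\ker L_-$. Thus $\langle u,\mathcal Lu\rangle$ is positive definite on $Z^c$. In this inner product $J\mathcal L$ is skew-adjoint with compact resolvent. It therefore has a complete set of eigenvectors in $Z^c$, the Bogoliubov modes, with eigenvalues $i\omega$ and $|\omega|\ge c$.

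The $Z$ component of Eq. (11) determines $Y_m$. When $M|\nu|<c$, the other component determines $f_m\in Z^c$, one harmonic of $\phi$ at a time. The results are smooth and Schwartz-valued, so Eq. (10) also holds after differentiation in $y$. Since $f_1\in Z^c$, we have $\|F_j\|^2=N_j+O(\Omega^2)$. Pairing the first-order equation with $JZ$ shows that $Y_0+\Omega Y_1$ is

$$
\dot N_j=\partial_{\theta_j}H,\qquad \dot\theta_j=-\partial_jH,\qquad H=E+2\Omega S\cos\phi ,
$$

which gives Eq. (5). By uniqueness the construction respects time reversal: $\theta\to-\theta$ conjugates $F$ and reverses the flow of $Y$.

We next find periodic orbits of $\dot y=Y(y)$. In the variables $(N,x,\phi,\epsilon\theta_1)$ and the time $\tau$, this system consists of Eq. (6) or (7) together with

$$
N'=0,\qquad (\epsilon\theta_1)'=-\bar\mu(N),\tag{12}
$$

up to corrections equal to $\epsilon$ times smooth functions of $N,x,\phi,\alpha$. Here $\bar\mu(N)$ is the common chemical potential at $\nu=0$, $\alpha=0$. Its derivative is positive. In the Josephson limit this follows from the positive Hessian of $E$, and in the Rabi limit from $L_1+2\lambda N\varphi^2>0$.

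Take $N(0)=s$, $\theta_1(0)=0$, and $\phi(0)=\phi_0(0)$. Time reversal gives $\phi_0(P_0/2)\in\pi\mathbb Z$. At that point $x_0'=0$, so $\phi_0'\ne0$. Nondegeneracy is therefore equivalent to $\partial\phi(P_0/2)/\partial x(0)\ne0$. For $(P,s,\alpha)$ near $(P_0,N_*,0)$, the implicit function theorem gives a smooth choice of $x(0)$ with $\phi(P/2)=\phi_0(P_0/2)$. Reflecting at $\tau=0$ and $\tau=P/2$ shows that $N$, $x$, and $e^{i\phi}$ have period $P$ in $\tau$, that is, period $T=P/\epsilon$ in $t$.

Let $-\mu$ be the time average of $\dot\theta_1$. By Eq. (12), $\dot\theta_1+\bar\mu(s)$ is $\epsilon$ times a smooth function. Hence $\theta_1+\mu t$ is odd, periodic, and smooth in $(\tau,P,s,\alpha)$, and

$$
\partial_s\mu\ge c .\tag{13}
$$

The function $\Psi_{\rm ap}=e^{i\mu t}F(y(t))$ is then smooth in the same variables. It has period $T$, obeys $\Psi_{\rm ap}(-t)=\overline{\Psi_{\rm ap}(t)}$, and satisfies

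$$
-i\dot\Psi_{\rm ap}-\mu\Psi_{\rm ap}+\mathcal G(\Psi_{\rm ap})=O(\Omega^{M+1}).\tag{14}
$$

From now on $|s-N_*|\le\alpha^3$ and $|T-T_0|\le2$, where $T_0=P_0/\epsilon$. The bounds (9) then hold with $F(y(t))$ in place of $\psi(t)$, first over one period and hence for all $t$.

To correct $\Psi_{\rm ap}$ we work with $T$-periodic functions that satisfy $v(-t)=\overline{v(t)}$, using the norm $\|v\|_T^2=T^{-1}\int_0^T\|v\|^2dt$. On this space the linearization of Eq. (14) is the self-adjoint operator

$$
\mathcal A=\mathcal A_0+W,\qquad \mathcal A_0=-i\partial_t+h+\Omega\sigma-\mu,\qquad W=\mathrm dg(\Psi_{\rm ap}).\tag{15}
$$

Let $w=(1+|\mathbf r|)^{-1}$, where $\mathbf r$ is the position. Both $W$ and $\partial_sW$ are bounded pointwise by $Cw$.

We call $v$ *resonant* if $\|v\|_T=1$ and $\|\mathcal Av\|_T\le\Omega^6$. The central estimate says that resonant functions avoid the cloud. For any fixed $\beta>0$ and small $\Omega$, we can exclude a set of $T'$ of measure at most $\kappa$ so that

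$$
\|wv\|_T\le\beta\quad\text{for every resonant }v,\tag{16}
$$

for all allowed $s$ and all $|T-T'|\le\Omega^K$. We prove this by treating the Josephson modes, the low Bogoliubov modes, and the high modes in turn.

For the Josephson modes, define the four numbers $q_a(t)=\langle ie^{i\mu t}\partial F/\partial y_a,\,v(t)\rangle$. Differentiating Eq. (10) in $y_a$ and using the symmetry of $\mathrm d\mathcal G$ gives

$$
\dot q_a=-\sum_b\frac{\partial Y^b}{\partial y_a}\,q_b+O\big(\|(\mathcal Av)(t)\|+\Omega^{M+1}\|v(t)\|\big).
$$

If $\xi$ solves the variational equation $\dot\xi=\mathrm dY\,\xi$, then $q\cdot\xi$ changes by at most $CT\Omega^6\sup|\xi|$ during one period. The variational flow is bounded in the variables $(N,x,\phi,\epsilon\theta_1)$, so it is $O(\epsilon^{-2})$ in the variables $y$.

At $t=0$ and $t=T/2$, both $v$ and $e^{i\mu t}\partial_jF$ are real, so the two population components of $q$ vanish. Choose $\xi=\partial y(t)/\partial N_j(0)$, for which $q\cdot\xi=0$ at $t=0$. Then

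$$
\sum_l q_{\theta_l}(T/2)\,\frac{\partial\theta_l(T/2)}{\partial N_j(0)}=O(\epsilon^{-3}\Omega^6).
$$

The matrix here has a bounded inverse. Indeed, the derivative of $(\phi,\epsilon\theta_1)$ at $\tau=P/2$ with respect to $(x(0),s)$ tends to a triangular matrix. Its diagonal entries are $\partial\phi/\partial x(0)$ and $-\frac12P_0\,d\bar\mu/dN$, and both are nonzero. Thus $q(T/2)=O(\epsilon^{-3}\Omega^6)$. Using the variational flow once more, we obtain

$$
\sup_t|q(t)|\le C\epsilon^{-5}\Omega^6\le C\Omega .\tag{17}
$$

For the low Bogoliubov modes we pass to a frame that follows the internal state. In the Josephson limit put $U=e^{i(\Theta+\mu t)}$. In the Rabi limit, multiply this on the right by the real rotation that takes $(1,1)$ to $(\sqrt{1-\eta},\sqrt{1+\eta})$. In both cases $U$ is periodic and smooth, and at each instant it is a symmetry of the problem at $\alpha=0$. Moreover $\Psi_{\rm ap}=U\Phi_*$ when $\alpha=0$ and $s=N_*$. Therefore

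$$
U^{-1}\mathcal AU=-i\partial_t+\mathcal L_*+B,\qquad B=\alpha B_1+(s-N_*)B_2 ,\tag{18}
$$

where $\mathcal L_*$ is the linearization at $\Phi_*$. The operator $B$ is symmetric, and $B_1,B_2:\Sigma\to X$ are smooth in $(\tau,P,s,\alpha)$. It follows that $B=O(\alpha)$ and $\dot B=O(\alpha\epsilon)$. Varying $T$ or $s$ in the allowed range changes $B(t)$ by $O(\alpha\epsilon)$ during one period. Since $\alpha\epsilon T=O(\alpha)$, errors of this size remain small when integrated over a period.

Put $u=U^{-1}v$. The tangent space of $e^{i\mu t}F$ is within $O(\alpha)$ of $UZ_*$, where $Z_*$ is $Z$ at $\Phi_*$. Equation (17) therefore gives $\|\Pi_Zu\|_T=O(\alpha)$, where $\Pi_Z$ projects onto $Z_*$ along $Z_*^c$.

Now fix an eigenvalue $i\omega\neq0$ of $J\mathcal L_*$, with spectral projection $\Pi_\omega$. Perturbation theory [15] gives a corresponding projection $\Pi(t)$ for $J(\mathcal L_*+B(t))$, with $\Pi-\Pi_\omega=O(\alpha)$ and $\dot\Pi=O(\alpha\epsilon)$. The map $\Pi_\omega$ identifies the range of $\Pi(t)$ with a fixed finite-dimensional space. In that space $b=\Pi_\omega\Pi(t)u$ obeys

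$$
\dot b=A(t)b+O\big(\alpha\epsilon\|v(t)\|+\|(\mathcal Av)(t)\|\big).\tag{19}
$$

The matrix $A(t)=i\omega+O(\alpha)$ represents $J(\mathcal L_*+B)$ and depends smoothly on $B$. It is skew with respect to the positive form induced by $\mathcal L_*+B$, and this form changes at the rate $O(\alpha\epsilon)$. The propagator of $A(t)$ is therefore bounded over one period.

Let $V$ be the one-period propagator, and let $V_0$ be its value at $(T,s)=(T_0,N_*)$. Duhamel's formula gives

$$
V=e^{i\omega(T-T_0)}V_0+O(\alpha).\tag{20}
$$

Exclude those $T'$ for which $e^{-i\omega(T'-T_0)}$ is within $\kappa'$ of an eigenvalue of $V_0$. This set has measure at most $C\kappa'$. For the remaining $T'$, Cramer's rule bounds $(1-V)^{-1}$ independently of $\Omega$. Since $b$ is periodic, Eq. (19) gives $\sup|b|\le CT(\alpha\epsilon+\Omega^6)\le C\alpha$. Hence $\|\Pi_\omega u\|_T=O(\alpha)$.

Completeness of the modes implies that $\Pi_Z$ and all the $\Pi_\omega$ have no common null vector. Since $h_0^{-1}$ is compact, for each $\beta'>0$ there is a finite set of frequencies such that

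$$
\|h_0^{-1}u\|\le\beta'\|u\|+C\Big(\|\Pi_Zu\|+\sum_\omega\|\Pi_\omega u\|\Big)\qquad(u\in X).
$$

Otherwise there would be unit vectors tending weakly to zero with $\|h_0^{-1}u\|\ge\beta'$. We apply the preceding exclusion to this finite set, taking $\kappa'$ so small that the total excluded measure is at most $\kappa$. Because $U$ commutes with $h_0$, we obtain

$$
\|h_0^{-1}v\|_T\le2\beta' .\tag{21}
$$

For the high modes we use a local smoothing estimate. The normalized Hermite functions satisfy $|\mathsf h_n(z)|\le Cn^{-1/4}$ for $|z|\le\sqrt n$ [16]. Splitting the integral at $|z|=\sqrt n$ gives

$$
\int\frac{R^2\,\mathsf h_n(z)^2}{(|z|+R)^2}\,dz\le\frac{CR}{\sqrt n}\qquad(R,n\ge1),\tag{22}
$$

and the same holds after a bounded shift or a fixed dilation.

Suppose that $u_n$ has $h$-energy in $[n,n+1)$. Split its Hermite expansion into $d$ parts according to which axis carries the most energy. In each part, bound $w$ by the corresponding weight along that axis. Terms that differ in their other quantum numbers stay orthogonal under this weight, and only a bounded number of terms share those quantum numbers. Equation (22) thus gives $\|wu_n\|\le Cn^{-1/4}\|u_n\|$.

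Let $\mathsf P_\Gamma$ project onto $h<\Gamma$, for a large integer $\Gamma$. For any real $\varpi$, the Cauchy-Schwarz inequality gives

$$
\Big\|w\sum_{n\ge\Gamma}u_n\Big\|^2\le C\Gamma^{-1/2}\sum_{n\ge\Gamma}(1+|n-\varpi|)^2\|u_n\|^2 .
$$

Applying this to each time harmonic, we find for every $v$ in the domain of $\mathcal A$

$$
\|w(1-\mathsf P_\Gamma)v\|_T\le C\Gamma^{-1/4}\big(\|\mathcal Av\|_T+\|v\|_T\big).\tag{23}
$$

For resonant $v$, Eqs. (21) and (23) give $\|wv\|_T\le C\Gamma\beta'+C\Gamma^{-1/4}$, with $C$ independent of $\Gamma$ and $\beta'$. Choosing first $\Gamma$ and then $\beta'$ proves Eq. (16).

We now show that the spectrum of $\mathcal A_0$ has gaps. This needs a uniform bound on the large eigenvalues $\mathcal E_n$ of $h^z+\Omega\sigma$, where $h^z$ is the axial part of $h$. This operator is the quantum Rabi Hamiltonian, for which sharper asymptotics are known at fixed parameters [17]. We claim that

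$$
\mathcal E_n\text{ lies within }Cn^{-1/10}\text{ of one of two translates of }\mathbb Z .\tag{24}
$$

For $z_0=0$ the spectrum lies exactly in $\mathbb Z+\frac12\pm(\Omega^2+\delta^2/4)^{1/2}$.

For $z_0\ne0$, let $u$ be a unit eigenvector with eigenvalue $\mathcal E_n$. Since $\|(h^z-\mathcal E_n)u\|=\Omega$, at least $3/4$ of its weight lies within $2\Omega$ of $\mathcal E_n$. That window contains at most two oscillator states. One of them, $u_0$ with energy $e$, therefore has complex inner product $|(u_0,u)|\ge\frac12$. Hence $|\mathcal E_n-e|\le2\Omega|(u_0,\sigma u)|$.

Write $\sigma=\sigma_++\sigma_-$, with $\sigma_+=e_1e_2^\dagger$, and put $f=(z+iR)^{-1}$. A direct calculation gives

$$
\sigma_\pm=iRf\sigma_\pm\pm\frac1{2z_0}\Big([h^z,f\sigma_\pm]-[\tfrac12p^2,f]\sigma_\pm\mp\delta f\sigma_\pm\Big).
$$

We take the matrix element between $u_0$ and $u$, using Eq. (22), $\|(h^z-e)u\|\le3\Omega$, and $\|pu_0\|\le C\sqrt n$. The result is

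$$
|(u_0,\sigma u)|\le C\big(R/\sqrt n\big)^{1/2}+C|z_0|^{-1}\big(R^{-1}+\sqrt n\,R^{-2}\big).
$$

The ratio $\Omega/|z_0|$ is bounded in both limits, so the choice $R=n^{3/10}$ proves Eq. (24).

Given an admissible $T'$, choose $T$ within $\Omega^K$ of it such that $T/2\pi$ is rational with denominator at most $C\Omega^{-K}$. We keep this $T$ fixed from now on. The time frequencies and the transverse energies then lie in a lattice $\mathbb Z/Q$, with an integer $Q\le C\Omega^{-K-1}$. The spectrum of $\mathcal A_0$ lies in the closure of $\{\mathcal E_n\}+\mathbb Z/Q-\mu$.

Consider the values of $\mu$ in a unit interval for which this spectrum comes within $\rho$ of zero. Count the levels with $n\le\rho^{-10/11}$ individually and use Eq. (24) for the rest. These values then have measure at most $CQ\rho^{1/11}$. For $\rho=\Omega^{22(K+1)}$ this is $O(\Omega^{K+1})$.

The number $\|\Psi_{\rm ap}(0)\|^2=s+O(\Omega^2)$ has a bounded derivative in $s$. There is therefore an allowed interval $I$ of $s$, of length $c\Omega^K$, on which it differs from $N_*$ by at most $\Omega^K/2$. By Eq. (13), the left half of $I$ contains a point $s_0$ at which

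$$
\|\mathcal A_0v\|_T\ge\rho\|v\|_T\quad\text{for all }v.\tag{25}
$$

This gap limits the number of resonances. Suppose $\|v\|_T=1$ and $\|\mathcal A(s_0)v\|_T\le\rho/2$. Then $\|Wv\|_T\ge\rho/2$, and so $\|wv\|_T\ge c\rho$. Taking $\Gamma$ to be a large multiple of $\rho^{-4}$ in Eq. (23) gives $\|\mathsf P_\Gamma v\|_T\ge c\rho/2$. The part of $\mathsf P_\Gamma v$ with time frequencies exceeding $2\Gamma$ in modulus is $O(1/\Gamma)$, because $\|(-i\partial_t+h)v\|_T\le C$. So $v$ has a nonzero projection on the modes with energy below $\Gamma$ and frequency at most $2\Gamma$ in modulus. Any subspace on which $\|\mathcal A(s_0)v\|_T\le\frac12\rho\|v\|_T$ therefore has dimension at most

$$
D=\lceil CT\,\Gamma^{d+1}\rceil .\tag{26}
$$

We can now remove all the resonances by changing $s$. Put $\ell=\Omega\rho/D$ and $\gamma=\ell^2/D$, and consider the points $s_a=s_0+a\ell/D\in I$ for $a=0,\dots,D$. We claim that at one of them

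$$
\|\mathcal A^{-1}\|\le1/\gamma .\tag{27}
$$

If not, self-adjointness gives unit vectors $v_a$ with $\|\mathcal A(s_a)v_a\|_T\le\gamma$, and these are resonant. Let $G=-\partial_s\mathcal A(s_0)=\partial_s\mu-\partial_sW$, which is bounded. Equations (13) and (16), with $\beta$ small, give

$$
\langle v_a,Gv_a\rangle_T\ge\partial_s\mu-C\beta\ge c .
$$

For $a\ne b$ we have $|\langle v_a,[\mathcal A(s_a)-\mathcal A(s_b)]v_b\rangle_T|\le2\gamma$. Since $\partial_s^2\mathcal A$ is bounded, this implies

$$
|\langle v_a,Gv_b\rangle_T|\le2\gamma D/\ell+C\ell\le C\ell .
$$

Now let $v=\sum c_av_a$ with $\sum c_a^2=1$. Then $\langle v,Gv\rangle_T\ge c-CD\ell\ge c/2$, so $\|v\|_T$ is bounded below and the $v_a$ are independent. On the other hand,

$$
\|\mathcal A(s_0)v\|_T\le C\ell\sqrt{D+1}\le\tfrac12\rho\|v\|_T .
$$

We have found a subspace of dimension $D+1$ that contradicts Eq. (26). This proves Eq. (27). By construction $\gamma\ge\Omega^{K_1}$, where $K_1$ depends on $K$ but not on $M$.

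It remains to solve the nonlinear equation. We use the norm

$$
|||v|||=\|\ddot v\|_T+\|h_0\dot v\|_T+\|h_0v\|_T .
$$

Sobolev's inequality in time bounds $\sup_t\|v\|_\Sigma$ and $\sup_t\|\dot v\|$ by $C\sqrt T\,|||v|||$. Leibniz's rule then gives $|||uv|||\le C\sqrt T\,|||u|||\,|||v|||$.

Suppose $\mathcal Av=f$. Two time derivatives preserve the symmetry $v(-t)=\overline{v(t)}$, so Eq. (27) applies to

$$
\mathcal A\ddot v=\ddot f-2\dot W\dot v-\ddot Wv .
$$

Together with $\|\dot v\|_T^2\le\|v\|_T\|\ddot v\|_T$, it gives $\|\ddot v\|_T\le C\gamma^{-3}|||f|||$. The same computation with symmetric second differences justifies the differentiation. Reading off $hv$ and $h\dot v$ from the equation, we obtain $|||\mathcal A^{-1}f|||\le C\gamma^{-3}|||f|||$.

Let $\mathcal R$ be the left side of Eq. (14). The function $\psi=e^{-i\mu t}(\Psi_{\rm ap}+v)$ solves Eq. (1) if

$$
v=-\mathcal A^{-1}\big[\mathcal R+g(\Psi_{\rm ap}+v)-g(\Psi_{\rm ap})-Wv\big].\tag{28}
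$$

The right side has norm at most $C\gamma^{-3}\Omega^{M+1}$ at $v=0$. On the ball of twice this radius, its Lipschitz constant is at most $CT\gamma^{-6}\Omega^{M+1}$. With $M=6K_1+K+2$ it is a contraction of that ball. The fixed point satisfies $\sup_t\|v\|_\Sigma=o(\Omega^K)$, so the bounds (9) and the bound on the atom number pass to $\psi$. This proves the theorem. ∎

The theorem has definite limits. We have not computed $\Omega_0$, and we make no claim at the value $\Omega=1/20$ simulated in Ref. [3]. The scattering lengths tabulated there give $\lambda_{11}\lambda_{22}/\lambda_{12}^2=0.9991$, which misses our sufficient condition for $L_+>0$ by less than their rounding error. Positivity of $L_+$ persists some distance beyond that condition, but we have not verified it at those values. The Rabi limit needs no such condition.

The periodic states also differ from undriven states by a dressing of order $\Omega$, and we have not proved that they are stable. Incommensurate traps and fluctuations beyond the mean field are not covered.

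We have shown that coupling to infinitely many spatial modes need not damp the Josephson oscillation of a driven, two-component condensate. Every nondegenerate periodic orbit of the limiting Josephson equations is followed for all time by exact periodic solutions of the full mean-field equations. The population swing is of order $\sqrt\Omega$ when the traps and scattering lengths are fixed, and of order one when the components are nearly alike. In both cases the adiabatic ansatz of Ref. [3] describes these solutions with an error of order $\Omega$ that does not grow with time.

---

[1] J. Javanainen, Phys. Rev. Lett. **57**, 3164 (1986); I. Zapata, F. Sols, and A. J. Leggett, Phys. Rev. A **57**, R28 (1998).

[2] A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997); S. Raghavan, A. Smerzi, S. Fantoni, and S. R. Shenoy, Phys. Rev. A **59**, 620 (1999).

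[3] J. Williams, R. Walser, J. Cooper, E. Cornell, and M. Holland, Phys. Rev. A **59**, R31 (1999).

[4] T. Zibold, E. Nicklas, C. Gross, and M. K. Oberthaler, Phys. Rev. Lett. **105**, 204101 (2010).

[5] M. Pigneur *et al.*, Phys. Rev. Lett. **120**, 173601 (2018).

[6] A. Sacchetti, arXiv:math-ph/0212024; D. Bambusi and A. Sacchetti, arXiv:math-ph/0608010, and Commun. Math. Phys. **275**, 1 (2007).

[7] J. L. Marzuola and M. I. Weinstein, arXiv:0912.1706; D. E. Pelinovsky and T. V. Phan, J. Differential Equations **253**, 2796 (2012); R. H. Goodman, J. L. Marzuola, and M. I. Weinstein, arXiv:1311.6715.

[8] B. Deconinck, P. G. Kevrekidis, H. E. Nistazakis, and D. J. Frantzeskakis, Phys. Rev. A **70**, 063605 (2004).

[9] E. Haus and M. Procesi, arXiv:1609.01684.

[10] D. E. Pelinovsky and P. G. Kevrekidis, "Periodic oscillations of dark solitons in parabolic potentials," Contemp. Math. **473** (2008).

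[11] R. S. MacKay, "Slow manifolds," in *Energy Localisation and Transfer* (World Scientific, Singapore, 2004).

[12] P. H. Rabinowitz, Commun. Pure Appl. Math. **31**, 31 (1978).

[13] M. Berti and P. Bolle, J. Eur. Math. Soc. **15**, 229 (2013).

[14] A. Malchiodi and M. Montenegro, Duke Math. J. **124**, 105 (2004).

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chaps. IV and VII.

[16] S. Thangavelu, *Lectures on Hermite and Laguerre Expansions* (Princeton University Press, Princeton, 1993), Lemma 1.5.1.

[17] A. Boutet de Monvel and L. Zielinski, "Oscillatory behavior of large eigenvalues in quantum Rabi models," Int. Math. Res. Not. (2021).
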